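\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^-}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}

\title{On the Ehrhart Roots of Symmetric Edge Polytopes of Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The roots of the Ehrhart polynomial of a symmetric edge polytope (SEP) are placed symmetrically about the line $\re m=-1/2$.
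Higashitani, Kummer, and Micha{\l}ek conjectured that, for a complete multipartite graph, all of the roots lie on this line.

In this article, we show that the conjecture is false for every number $k\geq 3$ of parts, and that it remains false when the line is replaced by a vertical strip of any width.
For all large $n$ we construct a complete $k$-partite graph on $n$ vertices having an Ehrhart root whose real part is at least a positive constant times $n^{1/3}$.
The proof expands the Ehrhart polynomial into products of Ehrhart polynomials of cross-polytopes and identifies a scaling limit as a combination of two Airy functions.
We also prove that every point of the imaginary axis is a limit of Ehrhart roots of the graphs $K_{2,\dots,2}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice polytope} is a polytope in $\RR^n$ whose vertices have integer coordinates.
Those studied here come from graphs.
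If $G$ is a connected graph with vertex set $[n]=\{1,\dots,n\}$ and edge set $E$, then its \emph{symmetric edge polytope} (or \emph{SEP}) is
\[
    \Sigma(G)=\conv\{\pm(e_u-e_v)\mid uv\in E\},
\]
a polytope of dimension $d=n-1$.
These polytopes were introduced in \cite{MHNOH} in order to study the roots of Ehrhart polynomials, and the construction has since been extended to regular matroids \cite{DJKK,DHO}.

Write $L_G$ for the \emph{Ehrhart polynomial} of $\Sigma(G)$, so that $L_G(m)=|m\Sigma(G)\cap\ZZ^n|$ for all integers $m\geq0$.
We refer to its complex roots as the \emph{Ehrhart roots} of $G$.
The \emph{$h^*$-polynomial} is defined by
\[
    \sum_{m\geq0}L_G(m)t^m=\frac{h^*(\Sigma(G);t)}{(1-t)^{d+1}}.
\]
Since $\Sigma(G)$ is reflexive, its $h^*$-polynomial is palindromic.
This symmetry can be expressed in two ways, and each has led to a conjecture.

First, we may write $h^*(\Sigma(G);t)=\sum_\nu\gamma_\nu t^\nu(1+t)^{d-2\nu}$.
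Ohsugi and Tsuchiya \cite{OT} conjectured that the numbers $\gamma_\nu$ are nonnegative, and proved this when some vertex of $G$ is adjacent to all of the others.
The analogous statement for regular matroids is false; Davis, Higashitani, and Ohsugi \cite{DHO} gave counterexamples in every dimension at least $10$.
Ferroni \cite{Ferroni} has recently disproved the conjecture for graphs as well.

Second, we have $L_G(-1-m)=(-1)^dL_G(m)$, so the Ehrhart roots are symmetric about the \emph{canonical line} $\re m=-1/2$.
When $G$ is a tree, $\Sigma(G)$ is a cross-polytope and all of the roots lie on this line.
This is a case of the ``local Riemann hypothesis'' of Bump, Choi, Kurlberg, and Vaaler \cite{BCKV}; see also \cite{KPT}.
The property does not hold for all graphs, as long odd cycles show \cite{OS}.
For complete multipartite graphs, however, computations going back to \cite{MHNOH} led Higashitani, Kummer, and Micha{\l}ek to the following prediction.

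\begin{conj}[{\cite[Conjecture 4.10]{HKM}}]\label{conj: HKM}
    All Ehrhart roots of a complete multipartite graph $K_{a_1,\dots,a_k}$ lie on the canonical line.
\end{conj}

They conjectured further that these roots interlace with those obtained by deleting a vertex from a largest part.
Conjecture~\ref{conj: HKM} was proved in \cite{HKM} for $K_{2,n}$ and $K_{3,n}$.
K\"olbl \cite{Kolbl} confirmed it for several more families in which all parts but one are small.
We are not aware of any earlier counterexample.

In this article, we disprove Conjecture~\ref{conj: HKM} for every $k\geq3$, and we show that the failure is unbounded.
Our main result (Theorem~\ref{thm: main}) is that, for each $k\geq3$ and all large $n$, some complete $k$-partite graph on $n$ vertices has an Ehrhart root $m$ with
\[
    \re m\geq c_0\,n^{1/3},
\]
where $c_0>0$ is an absolute constant.
In particular, the Ehrhart roots of complete tripartite graphs are not confined to Golyshev's canonical strip $-1<\re m<0$ \cite{Golyshev}, nor to any other vertical strip.
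In our examples the second-smallest of the three nontrivial parts has size about $n/3$ and the smallest has size of order $n^{1/3}$, so they lie far from the families treated before.
We also give a much shorter, independent disproof using the graphs $K_{2,\dots,2}$ (Theorem~\ref{thm: cocktail}).

Our results do not decide the case $k=2$, which is now the only number of parts for which the conjecture can hold.
We do not prove a matching upper bound of order $n^{1/3}$, and our asymptotic arguments do not identify a smallest counterexample.

The article is organized as follows.
Section~\ref{sec: background} collects the known formulas and analytic facts that we use.
In Section~\ref{sec: formulas} we express the Ehrhart polynomial of a complete multipartite graph through products of Ehrhart polynomials of cross-polytopes.
Section~\ref{sec: counterexamples} presents the counterexamples and reduces Theorem~\ref{thm: main} to a limit theorem (Theorem~\ref{thm: limit}).
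The limit theorem is proved in Section~\ref{sec: proof}.

\section{Background}\label{sec: background}

We write $\ii=\sqrt{-1}$ and let $\HH$ be the open lower half-plane.
We use the rising factorial $(x)_j=x(x+1)\cdots(x+j-1)$ and the numbers
\[
    \beta_j=4^{-j}\binom{2j}{j}=\frac{(1/2)_j}{j!},\qquad\text{for which}\qquad \sum_{j\geq0}\beta_jx^j=(1-x)^{-1/2}.
\]
The sequence $\beta_j$ is decreasing, the sequence $(j+1)\beta_j$ is nondecreasing, and $\beta_j=(\pi j)^{-1/2}(1+O(1/j))$.

\subsection{Ehrhart Polynomials and Cross-Polytopes}

Set $w=(1+t)/(1-t)$.
The Ehrhart polynomial $C_j(m)$ of the $j$-dimensional cross-polytope has generating function $w^j/(1-t)$.
Let $\calT$ be the linear map from polynomials in $w$ to polynomials in $m$ given by $\calT(w^j)=C_j$.
Thus
\[
    \sum_{m\geq0}(\calT F)(m)\,t^m=\frac{F(w)}{1-t}.
\]
Because $w^2-1=4t/(1-t)^2$, a $d$-dimensional polytope with $h^*$-polynomial $\sum_\nu\gamma_\nu t^\nu(1+t)^{d-2\nu}$ has Ehrhart polynomial
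\begin{equation}\label{eq: gamma to L}
    \calT\Big(\sum_\nu4^{-\nu}\gamma_\nu\,w^{d-2\nu}(w^2-1)^\nu\Big).
\end{equation}

Summing a geometric series gives $\sum_{j,m}C_j(m)x^jt^m=1/((1-x)-t(1+x))$, and hence
\begin{equation}\label{eq: cross gf}
    \sum_{j\geq0}C_j(m)x^j=\frac{(1+x)^m}{(1-x)^{m+1}}.
\end{equation}
The coefficients on both sides are polynomials in $m$, so this holds for all complex $m$.
Differentiating in $x$, and setting $C_{-1}=0$, we obtain
\begin{equation}\label{eq: cross rec}
    (j+1)C_{j+1}=(2m+1)C_j+jC_{j-1}.
\end{equation}

We need three known results about SEPs.

\begin{thm}\label{thm: known}
    \hfill
    \begin{enumerate}[label={\rm (\roman*)}]
        \item {\rm\cite{HJM}} For $p,q\geq0$, the graph $K_{p+1,q+1}$ has $\gamma_\nu=\binom{2\nu}{\nu}\binom{p}{\nu}\binom{q}{\nu}$.
        \item {\rm\cite[Proposition 5.4]{OT}, \cite[Proposition 3.4]{DHO}} If $e$ is an edge of a connected bipartite graph $G$, then $h^*(\Sigma(G);t)=(1+t)h^*(\Sigma(G/e);t)$.
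        \item {\rm\cite{ABHPS}} We have $h^*(\Sigma(K_{d+1});t)=\sum_\nu\binom{d}{\nu}^2t^\nu$. Equivalently, $K_{d+1}$ has $\gamma_\nu=\binom{2\nu}{\nu}\binom{d}{2\nu}$.
    \end{enumerate}
\end{thm}

For $p,q\geq0$, define
\begin{align*}
    J_{p,q}(w)&=\sum_{\nu\geq0}\binom{p}{\nu}\binom{q}{\nu}w^{p+q-2\nu}(w^2-1)^\nu,\\
    F_{p,q}(w)&=\sum_{\nu\geq0}\beta_\nu\binom{p}{\nu}\binom{q}{\nu}w^{p+q-2\nu}(w^2-1)^\nu.
\end{align*}
Contracting an edge of $K_{p+1,q+1}$ produces $K_{1,p,q}$.
So, for $p,q\geq1$, parts (i) and (ii) together with \eqref{eq: gamma to L} give
\begin{equation}\label{eq: bipartite}
    L_{K_{p+1,q+1}}=\calT(wF_{p,q})\qquad\text{and}\qquad L_{K_{1,p,q}}=\calT(F_{p,q}).
\end{equation}

\subsection{The Airy Function}

The Airy function is given by
\begin{equation}\label{eq: airy}
    \Ai(\xi)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{v^3/3-\xi v}\,dy,\qquad v=1+\ii y.
\end{equation}
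It is entire of order $3/2$ and real on the real axis, and it decays faster than every exponential as $\xi\to+\infty$; see \cite{Olver}.
We will locate roots with Hurwitz's theorem: if holomorphic functions $f_n$ converge locally uniformly to a nonconstant function $f$, then each zero of $f$ is a limit of zeros of the $f_n$.

\section{Ehrhart polynomials of complete multipartite graphs}\label{sec: formulas}

Fix $n=d+1$.
For $1\leq a\leq d$ and an integer $m\geq0$, let
\[
    D_a(m)=\Big|\Big\{x\in\ZZ^n\ \Big|\ \sum_{u=1}^n x_u=0,\ \ \sum_{u=1}^n|x_u|\leq2m,\ \ \sum_{u=1}^a|x_u|>m\Big\}\Big|.
\]
The first two conditions force $|x_1|\leq m$, so $D_1=0$.
Our starting point is that the parts of a complete multipartite graph contribute additively to its Ehrhart polynomial.
The inequalities in the proof can also be read from the facet descriptions in \cite{HJM}.

\begin{prop}\label{prop: additive}
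    If $k\geq2$ and $a_1+\dots+a_k=n$, then
    \[
        L_{K_{a_1,\dots,a_k}}=L_{K_n}-D_{a_1}-\dots-D_{a_k}.
    \]
    In particular, each $D_a$ is a polynomial.
\end{prop}

\begin{proof}
    Let $G=K_{a_1,\dots,a_k}$ have parts $A_1,\dots,A_k$.
    We claim that a point $x\in\ZZ^n$ with coordinate sum zero belongs to $m\Sigma(G)$ if and only if
    \begin{equation}\label{eq: inequalities}
        \sum_{u=1}^n|x_u|\leq2m\qquad\text{and}\qquad\sum_{u\in A_j}|x_u|\leq m\quad\text{for all }j.
    \end{equation}
    These inequalities hold at the vertices of $m\Sigma(G)$, so they are necessary.

    For the converse, view $x$ as a collection of $N\leq m$ positive units and $N$ negative units.
    Let $N_j^+$ and $N_j^-$ count the units of each sign in $A_j$.
    If $N_j^++N_j^-\leq N$ for all $j$, then Hall's theorem matches each positive unit with a negative unit in a different part.
    Hence $x$ is a sum of $N$ vertices of $\Sigma(G)$.
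    Otherwise, suppose that $N_1^++N_1^-=N+s$ with $s>0$.
    Match each of the $N-s$ units outside $A_1$ with a unit of opposite sign in $A_1$.
    There remain $s$ opposite pairs inside $A_1$, and each pair is a sum of two vertices of $\Sigma(G)$.
    So $x$ is a sum of $N+s\leq m$ vertices.
    Since $0\in\Sigma(G)$, the claim follows in both cases.

    When the first inequality of \eqref{eq: inequalities} holds, at most one of the others can fail.
    This proves the formula.
    Applying it to $K_{a,1,\dots,1}$ shows that $D_a$ is a polynomial.
\end{proof}

For $1\leq j\leq d-1$, set
\[
    U_j=L_{K_{1,j,d-j}}\qquad\text{and}\qquad V_j=L_{K_{j+1,d-j}}.
\]
Proposition~\ref{prop: additive} gives
\begin{equation}\label{eq: D difference}
    D_{j+1}-D_j=U_j-V_j.
\end{equation}
Thus everything reduces to the polynomials in \eqref{eq: bipartite}.
To expand these, we need some identities for the $J_{p,q}$.
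They are of a classical kind: $J_{p,q}$ is a Jacobi polynomial up to a change of variable and a power of $w$, and (i) below is a case of the bilinear generating function for Meixner polynomials.

\begin{lem}\label{lem: J}
    Let $p,q,s\geq0$ and set $J_{p,-1}=0$. Then the following hold{\rm :}
    \begin{enumerate}[label={\rm (\roman*)}]
        \item $\calT(J_{p,q})=C_pC_q${\rm ;}
        \item $(p+q+1)\,wJ_{p,q}=(p+1)J_{p+1,q}+qJ_{p,q-1}${\rm ;}
        \item with $M=p+q$,
        \[
            w^sJ_{p,q}=\sum_{\ell=0}^{\min(s,q)}\binom{s}{\ell}\frac{(p+s-\ell)!}{p!}\,\frac{q!}{(q-\ell)!}\,\frac{(M+1+s-2\ell)\,(M-\ell)!}{(M+1+s-\ell)!}\,J_{p+s-\ell,\,q-\ell}.
        \]
    \end{enumerate}
\end{lem}

\begin{proof}
    From the definition, $\sum_{p,q}J_{p,q}x^py^q=1/\Delta$, where
    \[
        \Delta=(1-wx)(1-wy)-(w^2-1)xy=1+xy-w(x+y).
    \]
    On the other hand, \eqref{eq: cross gf} gives
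    \[
        \sum_{p,q,m}C_p(m)C_q(m)x^py^qt^m=\frac1{(1-x)(1-y)-t(1+x)(1+y)}=\frac1{(1-t)\Delta},
    \]
    which proves (i).
    The two sides of (ii) have generating functions $w(x\partial_x+y\partial_y+1)\Delta^{-1}$ and $\partial_x\Delta^{-1}+y\partial_y(y\Delta^{-1})$.
    Both are equal to $w(1-xy)/\Delta^2$.

    We prove (iii) by induction on $s$, the case $s=0$ being trivial.
    Multiply by $w$ and apply (ii) to each term; this cancels the factor $M+1+s-2\ell$.
    The coefficient of $J_{p+s+1-\ell,q-\ell}$ becomes
    \[
        \frac{(p+s+1-\ell)!}{p!}\,\frac{q!}{(q-\ell)!}\,\frac{(M-\ell)!}{(M+2+s-\ell)!}\left(\binom{s}{\ell}(M+2+s-\ell)+\binom{s}{\ell-1}(M+1-\ell)\right).
    \]
    The last factor equals $\binom{s+1}{\ell}(M+2+s-2\ell)$, as required.
\end{proof}

\begin{thm}\label{thm: expansion}
    For $p\geq q\geq1$ there are nonnegative numbers $\mu_{p,q}(\ell)$, with sum $1$, such that
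    \[
        F_{p,q}=\sum_{\ell=0}^q\mu_{p,q}(\ell)\,J_{p-\ell,q-\ell}.
    \]
    Moreover, for $0\leq\ell<q$,
    \begin{equation}\label{eq: mu}
        \mu_{p,q}(\ell)=\beta_\ell\cdot\frac{p+q+1-2\ell}{q+1}\cdot\frac{(q+3/2)_{p-\ell}}{(q+2)_{p-\ell}}\cdot B,
        \qquad\text{where}\qquad
        1\leq\frac{B}{\beta_p}\leq\frac{(p+1)(q+1/2)}{(p+1-\ell)(q-\ell)}.
    \end{equation}
\end{thm}

\begin{proof}
    We have $\sum_e\beta_e\binom{e}{\nu}x^e=\beta_\nu x^\nu(1-x)^{-\nu-1/2}$.
    Multiplying by $(1-x)^{-1/2}$ and taking the coefficient of $x^p$ shows that $\beta_\nu\binom{p}{\nu}=\sum_s\beta_s\beta_{p-s}\binom{p-s}{\nu}$.
    Therefore
    \[
        F_{p,q}=\sum_{s=0}^p\beta_s\beta_{p-s}\,w^sJ_{p-s,q}.
    \]
    Lemma~\ref{lem: J} (iii) now gives the expansion with nonnegative coefficients.
    Setting $w=1$ shows that they sum to $1$.

    To compute them, put $e=p-s$ and $f=s-\ell$, and note that $\beta_s\binom{s}{\ell}=\beta_\ell(\ell+1/2)_f/f!$.
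    We find
    \[
        \mu_{p,q}(\ell)=\beta_\ell\,(p+q+1-2\ell)\,\frac{q!\,(p-\ell)!}{(p+q+1-\ell)!}\sum_{e+f=p-\ell}\beta_e\,\omega_e,
        \qquad
        \omega_e=\frac{(q-\ell+1)_e}{e!}\,\frac{(\ell+1/2)_f}{f!}.
    \]
    By Vandermonde's identity, $\sum_e\omega_e=(q+3/2)_{p-\ell}/(p-\ell)!$.
    This yields the formula in \eqref{eq: mu}, with $B$ the average of the $\beta_e$ weighted by the $\omega_e$.
    For $e\leq p$ we have $\beta_p\leq\beta_e\leq\beta_p(p+1)/(e+1)$.
    A second use of Vandermonde's identity gives
    \[
        \sum_e\frac{\omega_e}{e+1}\leq\frac1{q-\ell}\cdot\frac{(q+1/2)_{p-\ell+1}}{(p-\ell+1)!}=\frac{q+1/2}{(q-\ell)(p+1-\ell)}\sum_e\omega_e,
    \]
    and the bounds on $B$ follow.
\end{proof}

Combining \eqref{eq: bipartite}, Lemma~\ref{lem: J} (i) and (ii), and Theorem~\ref{thm: expansion}, we obtain the following.

\begin{cor}\label{cor: UV}
    Let $1\leq j<d/2$ and set $X_{j,\ell}=C_{d-j-\ell}\,C_{j-\ell}$. Then
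    \[
        U_j=\sum_{\ell=0}^j\mu_{d-j,j}(\ell)\,X_{j,\ell}
        \qquad\text{and}\qquad
        V_j=\sum_{\ell=0}^j\mu_{d-1-j,j}(\ell)\,\frac{(d-j-\ell)X_{j,\ell}+(j-\ell)X_{j,\ell+1}}{d-2\ell}.
    \]
    In particular, $U_j$ and $V_j$ are convex combinations of $X_{j,0},\dots,X_{j,j}$.
\end{cor}

\section{Counterexamples to the canonical line conjecture}\label{sec: counterexamples}

We begin with the family that is easiest to analyze.

\begin{thm}\label{thm: cocktail}
    For every real $s\neq0$, the graphs $K_{2,\dots,2}$ have Ehrhart roots that converge to $\ii s$ as the number of parts tends to infinity.
    In particular, Conjecture~\ref{conj: HKM} fails for all but finitely many of these graphs.
\end{thm}

\begin{proof}
    Let $G=K_{2,\dots,2}$ have $n=d+1$ vertices.
    Since
    \[
        \sum_j\binom dj\binom j\nu\binom{d-j}\nu=2^{d-2\nu}\binom{2\nu}{\nu}\binom d{2\nu},
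    \]
    Theorem~\ref{thm: known} (iii) and Lemma~\ref{lem: J} (i) show that $L_{K_n}=2^{-d}\sum_j\binom djC_jC_{d-j}$.
    By \eqref{eq: D difference} and \eqref{eq: bipartite},
    \[
        D_2=\calT(F_{d-1,1}-wF_{d-2,1})=\tfrac12(C_d-C_{d-2}).
    \]
    Using Proposition~\ref{prop: additive} and \eqref{eq: cross rec}, we conclude that
    \begin{equation}\label{eq: cocktail}
        L_G=2^{-d}\sum_{j=0}^d\binom djC_jC_{d-j}-\frac n{4d}\big((2m+1)C_{d-1}-C_{d-2}\big).
    \end{equation}
    Singularity analysis of \eqref{eq: cross gf} at $x=\pm1$ (see \cite[Chapter VI]{FS}) gives
    \[
        C_j(m)=\frac{(2j)^m}{\Gamma(m+1)}+O(j^{-1/2}),
    \]
    uniformly for $m$ in compact subsets of the strip $|\re m|<1/4$.

    Choose real numbers $s_d\to s$ with $s_d\log(d/2)\in2\pi\ZZ$.
    Let $m=\ii s_d+\xi/\log(d/2)$, where $\xi$ ranges over a compact set.
    Then $(d/2)^m=e^\xi$, and the numbers $(2d)^{\pm m}$ and $C_j(m)$, for $j\leq d$, are uniformly bounded.
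    The binomial weights in \eqref{eq: cocktail} are concentrated on $j=d/2+o(d)$.
    So the first term there is $d^{2m}\Gamma(m+1)^{-2}+o(1)$, and the term subtracted from it is $\frac m2(2d)^m\Gamma(m+1)^{-1}+o(1)$.
    Consequently,
    \[
        \Gamma(1+\ii s)^2\,(2d)^{-m}L_G(m)\longrightarrow e^\xi-\frac{\ii s}2\,\Gamma(1+\ii s)
    \]
    locally uniformly in $\xi$.
    The limit has a zero because $s\neq0$, and Hurwitz's theorem completes the proof.
\end{proof}

Theorem~\ref{thm: cocktail} requires many parts, and the roots it produces stay at bounded distance from the canonical line.
Our main result removes both limitations.

\begin{thm}\label{thm: main}
    There is an absolute constant $c_0>0$ with the following property.
    For every $k\geq3$ and all sufficiently large $n$, some complete $k$-partite graph on $n$ vertices has an Ehrhart root of real part at least $c_0n^{1/3}$.
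\end{thm}

To describe the graphs, fix $k\geq3$, a real number $\kappa>0$, and $r_0\in\{0,\dots,5\}$.
Set
\[
    q=\lfloor n/3\rfloor,\qquad h=(q/2)^{1/3},\qquad\lambda=e^{-\ii\pi/3},
\]
and let $r$ be the least integer such that $r\geq\kappa h$ and $r\equiv r_0\pmod6$.
For large $n$, let $G_n$ be the complete $k$-partite graph on $n$ vertices with three parts of sizes
\[
    a_1=n-q-1,\qquad a_2=q-r,\qquad a_3=r-k+4,
\]
and $k-3$ parts of size one.
The Ehrhart roots of $G_n$ near $\ii n/3$ are governed by the next theorem, whose proof occupies Section~\ref{sec: proof}.

\begin{thm}\label{thm: limit}
    There are holomorphic functions $\Omega_n$ without zeros on $\HH$ such that
    \[
        \frac{L_{G_n}\big(\ii(q+h\xi)-\tfrac12\big)}{\Omega_n(\xi)}\longrightarrow\Ai(\xi)-\frac{\lambda^{r_0+1}}2\Ai(\xi+\kappa)
    \]
    as $n\to\infty$, locally uniformly for $\xi\in\HH$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm: main}, assuming Theorem~\ref{thm: limit}]
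    The Airy function has countably many zeros, so we may choose $\kappa>0$ that is not a difference of two of them.
    For $\omega\in\{\lambda,\overline\lambda\}$, let $f_\omega(\xi)=\Ai(\xi)-\frac\omega2\Ai(\xi+\kappa)$.
    Since $\omega$ is not real, a real zero of $f_\omega$ would be a common zero of $\Ai(\xi)$ and $\Ai(\xi+\kappa)$.
    Hence $f_\omega$ has no real zeros.

    The function $f_\lambda$ is entire of order at most $3/2$.
    If it had no zeros, then by Hadamard's theorem it would have the form $e^{a\xi+b}$, contrary to its decay along the positive real axis.
    The zeros of $f_{\overline\lambda}$ are the conjugates of those of $f_\lambda$.
    Therefore one of the two functions has a zero $\xi_*\in\HH$.

    Take $r_0=0$ if this function is $f_\lambda$, and $r_0=4$ otherwise, so that it is the limit in Theorem~\ref{thm: limit}.
    By Hurwitz's theorem there are $\xi_n\to\xi_*$ such that $\ii(q+h\xi_n)-1/2$ is a root of $L_{G_n}$.
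    The real part of this root is
    \[
        -h\im\xi_n-\tfrac12=(|\im\xi_*|+o(1))\,(n/6)^{1/3}.
    \]
    Neither $\kappa$ nor $\xi_*$ depends on $k$, so any positive $c_0<6^{-1/3}|\im\xi_*|$ will do.
\end{proof}

When $k\geq4$, the graph $G_n$ has a vertex adjacent to all others, and so $\Sigma(G_n)$ is $\gamma$-nonnegative by \cite{OT}.
Thus $\gamma$-nonnegativity of an SEP does not confine its Ehrhart roots to any vertical strip.

\section{Proof of Theorem~\ref{thm: limit}}\label{sec: proof}

Throughout this section $\xi$ ranges over a fixed compact subset of $\HH$, and $n$ is large.
Implied constants, as well as the positive constants $c$, $c'$, and $C$, may depend on this set and on $k$ and $\kappa$, but not on $n$.
We keep the notation of Section~\ref{sec: counterexamples} and set
\[
    z=q+h\xi,\qquad m=\ii z-\tfrac12,\qquad p=d-q,\qquad H=\lceil h\log^2n\rceil.
\]
Note that $q=2h^3$, that $p=2q+O(1)$, that $ch\leq-\im z\leq Ch$, and that
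\begin{equation}\label{eq: small}
    H^{5/2}/n\longrightarrow0.
\end{equation}

Let $P_j=\ii^{-j}C_j(m)$; as functions of $z$, these are Meixner--Pollaczek polynomials.
Equations \eqref{eq: cross gf} and \eqref{eq: cross rec} become
\begin{equation}\label{eq: P}
    g(x):=\sum_{j\geq0}P_jx^j=\frac{e^{2z\arctan x}}{\sqrt{1+x^2}}
    \qquad\text{and}\qquad
    (j+1)P_{j+1}+jP_{j-1}=2zP_j.
\end{equation}
The products $X_{j,\ell}$ that matter have one index near $q$ and the other near $p$.
We treat the two factors separately.

Indices near $q$ lie at a turning point of the recurrence.
Airy asymptotics for Meixner--Pollaczek polynomials are known \cite{LiWong}, but we need the following form, which keeps track of the integrand.

\begin{lem}\label{lem: turning}
    Let $\Lambda=e^{\pi z/2}/(\sqrt2\,h)$ and write $v=1+\ii y$.
    There are functions $W_n$ on $[-\pi h,\pi h]$ such that, for all $j\geq0$,
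    \[
        P_j=\frac\Lambda{2\pi}\int_{-\pi h}^{\pi h}W_n(y)\,e^{(j-q)v/h}\,dy.
    \]
    They satisfy $|W_n(y)|\leq Ce^{-y^2/20}$, and $W_n(y)\to e^{v^3/3-\xi v}$ for each fixed $y$, uniformly in $\xi$.
    In particular,
    \begin{equation}\label{eq: decay}
        |P_j|\leq C|\Lambda|\,e^{(j-q)/h}\qquad\text{for all }j\geq0.
    \end{equation}
\end{lem}

\begin{proof}
    Cauchy's formula on the circle $x=e^{-v/h}$ gives the integral with
    \[
        W_n(y)=\sqrt2\,e^{-\pi z/2}\,g(e^{-v/h})\,e^{qv/h}.
    \]
    The limit follows from $q=2h^3$ and the expansion $2\arctan(e^{-\varepsilon})=\pi/2-\varepsilon+\varepsilon^3/6+O(\varepsilon^5)$.

    For the bound, put $\theta=y/h$. On our circle,
    \[
        \re(2\arctan x)=\arctan\frac{\cos\theta}{\sinh(1/h)}
        \qquad\text{and}\qquad
        |\im(2\arctan x)|=\artanh\frac{|\sin\theta|}{\cosh(1/h)}.
    \]
    Suppose first that $|\theta|\leq\pi/4$.
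    Then the first quantity is $\pi/2-(h\cos\theta)^{-1}+O(h^{-3})$, the second is $O(|\theta|)$, and $|1+x^2|\geq1$.
    Hence
    \[
        \log|W_n(y)|\leq-2h^2\Big(\frac1{\cos\theta}-1\Big)+O(1+|y|)\leq-y^2+O(1+|y|).
    \]
    Now suppose that $\pi/4\leq|\theta|\leq\pi$.
    The first quantity is at most its value at $\theta=\pi/4$, the second is $O(\log h)$, and $|1+x^2|\geq c/h$.
    Hence
    \[
        \log|W_n(y)|\leq-2(\sqrt2-1)h^2+O(h\log h)\leq-\pi^2h^2/20\leq-y^2/20. \qedhere
    \]
\end{proof}

For indices near $p$, one solution of the recurrence dominates, because $|\im z|$ is large.

\begin{lem}\label{lem: ratio}
    No $P_j$ vanishes, and for $n/2\leq j\leq n$ we have
    \[
        P_j/P_{j-1}=e^{-\ii\theta_j}+O(h/n),\qquad\text{where }\theta_j=\arccos(q/j).
    \]
\end{lem}

\begin{proof}
    Multiply the recurrence in \eqref{eq: P} by $\overline{P_j}$, take imaginary parts, and sum. This gives
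    \begin{equation}\label{eq: CD}
        (j+1)\im(P_{j+1}\overline{P_j})=2(\im z)\sum_{e=0}^j|P_e|^2<0.
    \end{equation}
    So no $P_j$ vanishes, and the ratios $\rho_j=P_j/P_{j-1}$ lie in $\HH$.
    They satisfy $\rho_{j+1}=f_j(\rho_j)$, where
    \[
        f_j(u)=\frac{2z-j/u}{j+1}.
    \]
    It follows that $|\im\rho_j|\geq2|\im z|/j\geq1/n$ for $1\leq j\leq n$, and then that $|\rho_j|=O(n)$.

    We first construct an approximate orbit of the maps $f_j$.
    For $2n/5\leq j\leq n+2$, the ratio $q/j$ stays in a compact subset of $(0,1)$.
    The map $f_j$ has the fixed point
    \[
        \lambda_j=\frac{z-\ii\sqrt{j(j+1)-z^2}}{j+1}=e^{-\ii\theta_j}+O(h/n),
    \]
    and the multiplier $b_j=f_j'(\lambda_j)=j/((j+1)\lambda_j^2)=e^{2\ii\theta_j}+o(1)$ is bounded away from $1$.
    Differentiating the formula for $\lambda_j$ with respect to $j$, we see that the differences $\Delta_j=\lambda_{j+1}-\lambda_j$ satisfy
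    \[
        \Delta_j=O(n^{-1}),\qquad\Delta_{j+1}-\Delta_j=O(n^{-2}),\qquad\text{and also}\qquad b_{j+1}-b_j=O(n^{-1}).
    \]
    Set $\sigma_j=\lambda_j-\Delta_j/(1-b_j)$.
    Both $f_j(\sigma_j)$ and $\sigma_{j+1}$ equal $\lambda_j-b_j\Delta_j/(1-b_j)+O(n^{-2})$, so
    \begin{equation}\label{eq: orbit}
        f_j(\sigma_j)=\sigma_{j+1}+O(n^{-2}).
    \end{equation}
    The points $\sigma_j$ lie in a fixed compact subset of $\HH$.

    We compare the two orbits using
    \[
        \delta(u,u')=\frac{|u-u'|}{\sqrt{\im u\,\im u'}},\qquad u,u'\in\HH.
    \]
    The real M\"obius map $u\mapsto(2\re z-j/u)/(j+1)$ preserves $\delta$.
    The map $f_j$ is this map followed by a downward translation of length at least $ch/n$.
    Since the image of $\sigma_j$ is bounded, we get
    \[
        \delta(f_j(u),f_j(\sigma_j))\leq(1-c'h/n)\,\delta(u,\sigma_j).
    \]
    If $u'$ lies in a fixed compact subset of $\HH$, then $|\im u|^{-1/2}=O(1+\delta(u,u'))$.
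    So moving $u'$ by a small amount $\varepsilon$ changes $\delta(u,u')$ by $O(\varepsilon)(1+\delta(u,u'))$.
    Together with \eqref{eq: orbit}, this shows that $\delta_j=\delta(\rho_j,\sigma_j)$ satisfies
    \[
        \delta_{j+1}\leq\Big(1-\frac{c'h}{2n}\Big)\delta_j+O(n^{-2}).
    \]
    At $j=\lceil2n/5\rceil$ we have $\delta_j=O(n^{3/2})$.
    Thus, for $n/2\leq j\leq n$,
    \[
        \delta_j=O(n^{3/2}e^{-ch})+O\big((nh)^{-1}\big)=O(1/n).
    \]
    Therefore $\rho_j=\sigma_j+O(1/n)$, which proves the lemma.
\end{proof}

\begin{cor}\label{cor: alpha}
    Define $\alpha_e=\lambda^{-e}P_{p+e}/P_p$.
    \begin{enumerate}[label={\rm (\roman*)}]
        \item For $|e|\leq2H$, we have $\alpha_e=1+O(H^2/n)$ and $\alpha_{e+1}-\alpha_e=O(H/n)$.
        \item We have $|P_j|\leq C\sqrt n\,|P_p|$ for $j\leq p+2H$, and $|P_j|\leq e^{Ch}|P_p|$ for $j\leq n$.
    \end{enumerate}
\end{cor}

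\begin{proof}
    If $j=p+O(H)$, then $q/j=1/2+O(H/n)$, and Lemma~\ref{lem: ratio} gives $P_j/P_{j-1}=\lambda(1+O(H/n))$.
    This implies (i).
    For $j\leq p$, part (ii) follows from \eqref{eq: CD}, which gives $\sum_{e\leq p}|P_e|^2\leq Cn|P_p|^2$.
    For $j>p$, it follows from (i) and from the bound $|P_j/P_{j-1}|\leq1+O(h/n)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm: limit}]
    Since $a_1=d-q$, we have $V_q=L_{K_n}-D_{a_1}-D_{q+1}$.
    By Proposition~\ref{prop: additive} and \eqref{eq: D difference},
    \begin{equation}\label{eq: L split}
        L_{G_n}=V_q+D_{q+1}-D_{a_2}-D_{a_3}=V_q+\sum_{j=q-r}^q(U_j-V_j)-\sum_{j=1}^{a_3-1}(U_j-V_j).
    \end{equation}
    Evaluate everything at $m=\ii z-1/2$, and set
    \[
        \Omega=\ii^d\Lambda P_p,\qquad\mu_*=\frac3{\sqrt{2\pi n}},\qquad
        Y_{j,\ell}=\frac{X_{j,\ell}}\Omega=(-1)^\ell\,\frac{P_{d-j-\ell}}{P_p}\cdot\frac{P_{j-\ell}}\Lambda.
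    \]
    As a function of $\xi\in\HH$, the quantity $\Omega$ is holomorphic, and it has no zeros by \eqref{eq: CD}.

    \bigskip
    \noindent\textbf{Step 1: Discard the negligible terms.}
    If $j<a_3$, then $j=O(h)$.
    So \eqref{eq: decay} and Corollary~\ref{cor: alpha} (ii) give $|Y_{j,\ell}|\leq e^{-2h^2+O(h)}$.
    By Corollary~\ref{cor: UV}, the last sum in \eqref{eq: L split} is $o(\mu_*|\Omega|)$.

    Now let $q-r\leq j\leq q$.
    For $\ell>H$, the same two estimates give $|Y_{j,\ell}|\leq C\sqrt n\,e^{-\log^2n}$.
    For $\ell\leq H+1$, we have $Y_{j,\ell}=O(1)$ by \eqref{eq: decay} and Corollary~\ref{cor: alpha} (i).

    \bigskip
    \noindent\textbf{Step 2: Simplify the coefficients.}
    Let $q-r\leq j\leq q$ and $\ell\leq H$, and consider \eqref{eq: mu} for $\mu_{d-j,j}(\ell)$ or $\mu_{d-1-j,j}(\ell)$.
    Up to relative errors $O(H/n)$, the three factors following $\beta_\ell$ are $3$, $3^{-1/2}$, and $(2\pi n/3)^{-1/2}$.
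    For the middle one we use $\Gamma(x+1/2)/\Gamma(x)=\sqrt x\,(1+O(1/x))$.
    So both coefficients are $\mu_*\beta_\ell(1+O(H/n))$.
    Also $(j-\ell)/(d-2\ell)=1/3+O(H/n)$.
    As $\sum_{\ell\leq H}\beta_\ell=O(H^{1/2})$, Corollary~\ref{cor: UV} and Step~1 yield
    \begin{align*}
        \frac{U_j}{\mu_*\Omega}&=\sum_{\ell=0}^H\beta_\ell Y_{j,\ell}+O(H^{3/2}/n),\\
        \frac{V_j}{\mu_*\Omega}&=\sum_{\ell=0}^H\beta_\ell\,\frac{2Y_{j,\ell}+Y_{j,\ell+1}}3+O(H^{3/2}/n).
    \end{align*}
    There are $r+1=O(h)$ values of $j$, so by \eqref{eq: small} the errors add up to $o(1)$. Hence
    \begin{equation}\label{eq: frozen}
        \frac{L_{G_n}(m)}{\mu_*\Omega}=\frac13\sum_{\ell=0}^H\beta_\ell\Big(2Y_{q,\ell}+Y_{q,\ell+1}+\sum_{e=0}^r(Y_{q-e,\ell}-Y_{q-e,\ell+1})\Big)+o(1).
    \end{equation}

    \bigskip
    \noindent\textbf{Step 3: Evaluate the sums.}
    Put $\varphi=\lambda e^{-v/h}$ and $\psi=-\overline\lambda e^{-v/h}$, both of modulus less than $1$.
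    By Lemma~\ref{lem: turning},
    \[
        Y_{q-e,\ell}=\frac1{2\pi}\int_{-\pi h}^{\pi h}W_n(y)\,\alpha_{e-\ell}\,\varphi^e\psi^\ell\,dy.
    \]
    Insert this into \eqref{eq: frozen}.
    The range $|y|>\log n$ contributes $o(1)$, because of the bound on $W_n$.
    On the range $|y|\leq\log n$ we have $\varphi=\lambda+o(1)$ and $\psi=-\overline\lambda+o(1)$, so both are bounded away from $1$.
    There, for $\ell\leq H+1$, Corollary~\ref{cor: alpha} (i) gives
    \begin{align*}
        (1-\varphi)\sum_{e=0}^r\alpha_{e-\ell}\varphi^e
        &=\alpha_{-\ell}-\alpha_{r-\ell}\varphi^{r+1}+\sum_{e=1}^r(\alpha_{e-\ell}-\alpha_{e-1-\ell})\varphi^e\\
        &=1-\varphi^{r+1}+O(H^2/n).
    \end{align*}
    After multiplying by $\beta_\ell\psi^\ell$ and summing over $\ell$, these errors total $O(H^{5/2}/n)=o(1)$.
    For the same reason we may replace $\alpha_{-\ell}$ by $1$ in the terms $Y_{q,\ell}$.
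    Finally, since $\beta_\ell$ decreases to zero, summation by parts shows that
    \[
        \sum_{\ell=0}^H\beta_\ell\psi^\ell=(1-\psi)^{-1/2}+O(H^{-1/2}).
    \]
    The integral of $|W_n|$ is bounded, so we arrive at
    \begin{equation}\label{eq: integral}
        \frac{L_{G_n}(m)}{\mu_*\Omega}=\frac1{2\pi}\int_{-\log n}^{\log n}\frac{W_n(y)}{3\sqrt{1-\psi}}\left(2+\psi+\frac{(1-\psi)(1-\varphi^{r+1})}{1-\varphi}\right)dy+o(1).
    \end{equation}

    \bigskip
    \noindent\textbf{Step 4: Pass to the limit.}
    For fixed $y$ we have $\varphi^{r+1}\to\lambda^{r_0+1}e^{-\kappa v}$, because $\lambda^6=1$ and $r/h\to\kappa$.
    Since $\lambda+\overline\lambda=1=\lambda\overline\lambda$,
    \[
        2+\psi\longrightarrow2-\overline\lambda=1+\lambda
        \qquad\text{and}\qquad
        \frac{1-\psi}{1-\varphi}\longrightarrow\frac{1+\overline\lambda}{\overline\lambda}=1+\lambda.
    \]
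    Thus the expression in parentheses in \eqref{eq: integral} tends to $(1+\lambda)(2-\lambda^{r_0+1}e^{-\kappa v})$.
    By Lemma~\ref{lem: turning}, dominated convergence, and \eqref{eq: airy},
    \[
        \frac{L_{G_n}(m)}{\mu_*\Omega}\longrightarrow\frac{2(1+\lambda)}{3\sqrt{1+\overline\lambda}}\left(\Ai(\xi)-\frac{\lambda^{r_0+1}}2\Ai(\xi+\kappa)\right),
    \]
    uniformly in $\xi$.
    The theorem follows with $\Omega_n=\frac23(1+\lambda)(1+\overline\lambda)^{-1/2}\mu_*\Omega$.
\end{proof}

\end{document}
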